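\documentclass[12pt]{article}

\usepackage{latexsym,amssymb,amsmath}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\up}[1]{{}^*\!#1}

\newtheorem{lem}{Lemma}
\newtheorem{co}[lem]{Corollary}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}

\newenvironment{proof}{\textbf{Proof.}}{\newline\hspace*{\fill}{$\Box$}\\}

\begin{document}
\title{Tubular groups and equationally Noetherian 1-relator groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine (using the structure theory of Kharlampovich and Miasnikov)
exactly which 1-relator groups are equationally Noetherian, and show that
this can be decided from the presentation. In the absence of unbalanced
Baumslag--Solitar subgroups, the only obstruction is a tubular subgroup
which is not residually finite. In particular a non Hopfian 1-relator
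group must contain a subgroup of one of these two kinds. We also show that
every residually finite 1-relator group is equationally Noetherian, and
that the converse fails.
\end{abstract}

\section{Introduction}

A finitely generated group $G$ is equationally Noetherian if every system
of equations over $G$ in finitely many unknowns has the same solutions as
some finite subsystem. This is the group theoretic form of Hilbert's basis
theorem, and it is the basic finiteness condition in algebraic geometry
over groups \cite{bmr}. It holds for linear groups and passes to
subgroups. It also implies the Hopf property, so every finitely generated
subgroup of an equationally Noetherian group is Hopfian.

Our concern here is with 1-relator groups, always taken to be finitely
generated. Those containing no Baumslag--Solitar group
$BS(m,n)=\langle a,t\,|\,ta^mt^{-1}=a^n\rangle$ are hyperbolic and
virtually special, hence linear, by the recent preprints \cite{oa1} and
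\cite{oa2}. The classical examples of bad behaviour are found amongst the
unbalanced groups $BS(m,n)$, meaning those with $|m|\neq|n|$. However these
are not the only ones. A tubular group is the fundamental group of a finite
graph of groups with $\Z^2$ at the vertices and $\Z$ on the edges. Building
on work of Gardam and Woodhouse \cite{gw}, Button found in \cite{but}
CAT(0) 1-relator groups which have non Hopfian tubular subgroups of index 2.
This leaves the question of whether the list of obstructions is now
complete, or whether further ones appear as the relator becomes more
complicated.

We show that for the equationally Noetherian property, and hence for the
Hopf property, there are no further ones. By Theorem \ref{tub}, {\it a
1-relator group with no unbalanced Baumslag--Solitar subgroup is
equationally Noetherian if and only if all of its tubular subgroups are
residually finite}. This comes from Theorem \ref{main}, which places no
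restriction on the relator. It says that {\it a 1-relator group is
equationally Noetherian exactly when finitely many explicit conditions
hold, and there is an algorithm to check them}. Residual finiteness forces
the same conditions, so we obtain in Corollary \ref{rfen} that {\it every
residually finite 1-relator group is equationally Noetherian}. No such
implication holds for finitely generated groups in general (see
\cite{val}). In the other direction, Example 2 is an equationally
Noetherian 1-relator group which is not residually finite. We do not
determine which 1-relator groups are residually finite; for that problem
our conditions are only shown to be necessary.

The Baumslag--Solitar groups themselves were dealt with in \cite{bmr}.
Groves and Hull \cite{gh}, following Sela, showed that the property passes
from peripheral subgroups to a relatively hyperbolic group. Their work was
applied to 3-manifold groups in \cite{ghl} and to free by cyclic groups in
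\cite{kv}, and these papers are the closest to ours in method. For tubular
groups, Hoda, Wise and Woodhouse \cite{hww} characterised residual
finiteness and Wise \cite{wlin} has shown that it implies linearity. Our
closed weights are modelled on the regulating tuples of \cite{hww}.
Everything that we use about the structure of 1-relator groups comes from
the two recent preprints \cite{km1} and \cite{km2} of Kharlampovich and
Miasnikov, and is collected in Theorem \ref{km}.

The difficulty in applying \cite{gh} to a graph of groups is that the edge
groups of a limit group need not be finitely generated. In Section 2 we
prove a combination theorem which avoids this by using a larger hyperbolic
space than the Bass--Serre tree. This reduces the problem to certain graphs
of generalised Baumslag--Solitar groups, where the difficulty is a genuine
one. For these we find necessary conditions in Section 3 and prove them
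sufficient in Section 4. The consequences and examples are in Section 5.

\section{Equationally Noetherian groups from directed splittings}

Fix a non principal ultrafilter on $\N$, to which the words ``almost all''
will refer. We write $\up G$ for the ultrapower of $G$, which contains $G$
as the constant sequences. Say that a finitely generated subgroup $H$ of
$\up G$ {\it lifts} if there are homomorphisms $\phi_i:H\to G$, for almost
all $i$, such that each $h\in H$ is represented by $(\phi_i(h))$.
Equivalently, when the generators of $H$ are represented by sequences, for
almost all $i$ the $i$th terms satisfy all the relations of $H$ at once.
This passes to finitely generated subgroups of $H$. Any finite set of
relations is satisfied for almost all $i$, so if $G$ is equationally
Noetherian then every $H$ lifts.

If $G$ acts on a connected graph with base vertex $o$ then we call
$(g_i)\in\up G$ {\it bounded} if there is a constant exceeding $d(o,g_io)$
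for almost all $i$. Recall that the action is acylindrical if for each
$\epsilon$ there are $R,N$ such that, given two points at distance at least
$R$, at most $N$ elements move both of them by at most $\epsilon$. An action
on a tree has this property if only the identity fixes a sufficiently long
segment pointwise, in which case we call it {\it strongly acylindrical}.

\begin{thm} \label{ght}
{\rm (\cite{gh} Theorems B and D)} Let $G$ be finitely generated. Then $G$
is equationally Noetherian if either of the following holds.\\
(i) $G$ acts acylindrically and coboundedly on a hyperbolic graph, and every
finitely generated subgroup of $\up G$ consisting of bounded elements
lifts.\\
(ii) $G$ is hyperbolic relative to equationally Noetherian subgroups.
\end{thm}
Up to conjugation, the subgroups in (i) are the limit groups of the non
divergent sequences of \cite{gh}. The action is taken to be non elementary
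there, but otherwise either every element is bounded or $G$ is virtually
cyclic, and the statement is immediate.

\begin{lem} \label{glue}
(i) Let $G$ split as a finite graph of groups and for each vertex group $V$
take a subgroup $V\leq V^+\leq\up V$. Suppose that for each edge group $C$,
the groups $V^+$ at the two ends meet $\up C$ in the same subgroup $C^+$.
Then the subgroup of $\up G$ generated by $G$ and the $V^+$ is the
fundamental group of the same graph with the groups $V^+$ and $C^+$.\\
(ii) If a subgroup of $\up G$ splits as a finite graph of finitely generated
groups whose vertex groups lift then it lifts too.
\end{lem}
\begin{proof}
In (i), a reduced word for the new graph of groups has reduced $i$th term
for almost all $i$ and so is non trivial. In (ii), the group is defined by
the relations of the vertex groups along with finitely many others.
\end{proof}

By a {\it directed splitting} we mean a finite graph of groups with oriented
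edges, infinite cyclic edge groups $C_e$ and finitely generated vertex
groups $H_v$, where each $H_v$ has a strongly acylindrical action on a tree
$X_v$ (possibly a point) such that:
\begin{itemize}
\item if $e$ starts at $v$ then $C_e$ is the full stabiliser in $H_v$ of an
axis $\gamma_e\subseteq X_v$, along which it translates, and the axes of
different edges starting at $v$ lie in different $H_v$-orbits;
\item if $e$ ends at $v$ then $C_e$ fixes a vertex of $X_v$.
\end{itemize}
Loops are allowed, and for these the two conditions refer to the two
inclusions of $C_e$.

\begin{thm} \label{comb}
If $G$ has a directed splitting whose vertex groups are equationally
Noetherian then $G$ is equationally Noetherian.
\end{thm}
\begin{proof}
On passing to minimal subtrees we can take each $X_v$ to have finite
quotient. There is a bound on the overlap of any two distinct translates of
the axes $\gamma_e$ in $X_v$. Indeed if the overlap were long then the
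commutator of the generators of their stabilisers would fix a long segment,
so these generators would commute and have the same axis. Let $\dot X_v$ be
obtained by coning off all of these translates. It is hyperbolic and the
action of $H_v$ on it is acylindrical, by \cite{dgo} Proposition 5.40.

The Bass--Serre tree $T$ of the splitting is strongly acylindrical too. This
is because a non trivial element fixing an edge which starts at a given
vertex can fix no other edge at that vertex, and so cannot fix a segment
with three edges. Now place a copy of the appropriate $\dot X_v$ at each
vertex of $T$. For each edge of $T$, join the corresponding cone point at
its start to a vertex fixed by the edge group at its end, doing this
equivariantly. The resulting graph $X$ has finite quotient, and it is
hyperbolic because each new edge separates it.

To see that $G$ acts acylindrically on $X$, consider the elements $g$ moving
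two distant vertices $x,y$ by at most $\epsilon$. If $x,y$ have distant
images in $T$ then we are done. Otherwise there is a vertex $w$ of $T$ such
that the closest points $x',y'$ to $x,y$ in the copy $\dot X_w$ are far
apart. Closest point projection to $\dot X_w$ does not increase distances,
so $gx,gy$ have distinct projections as well. Thus $g^{-1}w$ lies on the
geodesic in $T$ between the images of $x$ and $y$, leaving boundedly many
choices for it. If $g,h$ give the same choice then $hg^{-1}$ fixes $w$ and
moves $x',y'$ by at most $2\epsilon$, and there are boundedly many such
elements.

We can therefore use Theorem \ref{ght} (i). A bounded element of $\up G$ is
a finite product of elements from $G$ and from the ultrapowers of vertex
stabilisers for $X$. Each such stabiliser is conjugate to a subgroup of some
$H_v$ which fixes a vertex of the tree $X_v$ (for a cone point, look at the
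end of the edge). So it is enough to show that
$G^+=\langle G,H_v^+\rangle$ lifts, where for each $v$ we have a finitely
generated group $H_v\leq H_v^+\leq\up H_v$ all of whose elements are bounded
{\it for the action on the tree $X_v$}. Each $H_v^+$ lifts by hypothesis.
Thus by Lemma \ref{glue} (ii) we need only show that $G^+$ splits with
vertex groups $H_v^+$ and with the original edge groups $C_e$.

For this we use a big powers argument, as in \cite{bau}. Let $D_v$ be formed
by amalgamating $H_v^+$ with $\up C_e$ over $C_e$, for every $e$ starting at
$v$. An element of $D_v\setminus H_v^+$ can be written
\[u=h_0a_1h_1\cdots a_mh_m,\qquad m\geq 1,\quad h_j\in H_v^+,\quad
a_j\in\up C_{e_j}\setminus C_{e_j},\]
where $h_j\notin C_{e_j}$ whenever $e_j=e_{j+1}$. In that case
$h_j\notin\up C_{e_j}$ too, because the bounded elements of $\up C_e$ are
those of $C_e$. Consider, for almost all $i$, the path in $X_v$ through the
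points $o,h_0o,h_0a_1o,\ldots,uo$. The step given by $h_j$ has bounded
length. The step given by $a_j$ has unbounded length, and all but a bounded
part of it lies on a translate of $\gamma_{e_j}$. Successive translates are
distinct, so the backtracking between successive long steps is bounded.
Hence the image of $u$ in $\up H_v$ is not bounded. In particular $D_v$
embeds in $\up H_v$ and its bounded elements are exactly those of $H_v^+$.

Now put $A_e=H_w^+\cap\up C_e$, where $w$ is the end of $e$. Let
$K_v\leq D_v$ be generated by $H_v^+$ and the groups $A_e$ for $e$ starting
at $v$, so that $K_v$ is the amalgam of these groups over the $C_e$. If $e$
starts at $v$ then $K_v\cap\up C_e=A_e$ by normal forms in $D_v$. If $e$ ends
at $v$ then the same is true, because $\up C_e$ then consists of bounded
elements. By Lemma \ref{glue} (i), $G^+$ splits with vertex groups $K_v$ and
edge groups $A_e$. In the resulting presentation the copy of $A_e$ at the
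start of $e$ can be eliminated, as it is identified with a subgroup of
$H_w^+$. What remains is the required splitting.
\end{proof}

\section{Lines and planes, following Kharlampovich and Miasnikov}

Let $L$ be a finitely generated subgroup of a torsion free 1-relator group.
A {\it line} of $L$ is a commensurability class of infinite cyclic subgroups
and a {\it plane} is a commensurability class of subgroups isomorphic to
$\Z^2$. An element $x$ lies on the line $l$ if $\langle x\rangle\in l$. The
one dimensional vector space $\Q_l=\langle x\rangle\otimes\Q$ then depends
only on $l$. The group $L$ acts on lines and planes by conjugation, and we
call $l$ {\it balanced} if its stabiliser acts on $\Q_l$ by $\pm1$.

The incidence graph $I(L)$ of \cite{km2} has the lines and planes as its
vertices. A line is joined to a plane if some representative of the first is
contained in some representative of the second. There is also an edge from
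the line $l$ to the line $l'$ if some element on $l'$ stabilises $l$ and
acts on $\Q_l$ by a scalar other than $\pm1$. We say that $L$ is
{\it terminal} if it preserves a component of $I(L)$. As usual a GBS
(generalised Baumslag--Solitar) group is the fundamental group of a finite
graph of infinite cyclic groups.

\begin{thm} \label{km}
{\rm (\cite{km1}, \cite{km2})} Let $G$ be a torsion free 1-relator group and
$L$ a finitely generated subgroup.\\
(i) $I(L)$ is a forest. The stabiliser of a plane, or of an edge at a plane,
is virtually $\Z^2$. The stabiliser of an edge from $l$ to $l'$ is an
infinite cyclic group belonging to $l'$.\\
(ii) Suppose that $L$ is terminal and let $S_L$ be a minimal invariant
subtree of the preserved component, possibly a single vertex. Then the
action on $S_L$ is strongly acylindrical, with finite quotient and GBS
vertex stabilisers.\\
(iii) $G$ is hyperbolic relative to finitely many subgroups (possibly none,
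or $G$ itself), each of which is built from finitely many terminal subgroups
by a finite sequence of directed splittings.\\
(iv) These terminal subgroups and their graphs of groups can be computed
from the presentation of $G$.
\end{thm}
Here (i) and (ii) are \cite{km2} Theorems 2.1 and 3.1 with Lemmas 3.1 and
3.2. Relative hyperbolicity is \cite{km1} Theorem A, and the splittings in
(iii) are those of \cite{km2} Proposition 4.1, Theorem 4.1 and Section 5.
That they are directed in our sense is contained in the proof of that
theorem: an edge is an arrow labelled by a line which translates on the tree
of its initial part and is elliptic on the tree of its terminal part, and
fixed subtrees have diameter at most four. For (iv), which we need only for
the algorithm, see \cite{km2} Theorem 1.1 and Section 6. We refer to the
finitely many groups in (iii) as {\it the terminal pieces} of $G$.

We also need the following about a GBS group $E$ stabilising a line $l$, from
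\cite{lev1} Section 2 and \cite{lev2} Section 7. If $E$ acts on $\Q_l$ by
$\pm1$ then it has a normal subgroup $N\in l$ and a finite index subgroup
$F\times N$ with $F$ free. Otherwise it contains an unbalanced
Baumslag--Solitar group. In this second case $E$ is residually finite only if
it is soluble, that is $E\cong BS(1,n)$ with $|n|\geq2$.

Now let $S$ be an $L$-invariant subgraph of $I(L)$ with finite quotient. Our
first condition is:
\begin{quote}
(A) Each unbalanced line of $S$ has stabiliser $BS(1,n)$ for some $n$, and no
two unbalanced lines are adjacent in $S$.
\end{quote}
Suppose that this holds, and call the planes and unbalanced lines of $S$ its
{\it soluble vertices}. As $BS(1,n)$ contains no $\Z^2$ when $|n|\geq2$,
every edge of $S$ joins a soluble vertex to a balanced line. We attach a
group to each soluble vertex as follows.

For a plane we take the translation subgroup $P\cong\Z^2$ of its stabiliser.
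This is its own centraliser in $L$, and $\Q_l\subseteq P\otimes\Q$ for each
neighbour $l$.

For an unbalanced line we take the stabiliser $B$, regarded as the group of
affine maps $x\mapsto n^ix+b$ with $i\in\Z$ and $b\in\Z[1/n]$. If $a$ is a
non trivial translation then $B=\{h\in L:[hah^{-1},a]=1\}$. Write
\[g(c,\beta):x\mapsto n^\beta(x-c)+c.\]
Each neighbour $l$ corresponds to a point $c\in\Q$, in that the elements of
$B$ on $l$ are those of the form $g(c,\beta)$ with $\beta\neq0$. The exponent
$\beta$ identifies $\Q_l$ with $\Q$. Note that if $c=\sum k_jc_j$ for
integers $k_j$ with $\sum k_j=1$ then
\begin{equation} \label{aff}
g(c,\beta)=\prod_j\big(g(c_j,\beta)g(c_1,\beta)^{-1}\big)^{k_j}
\cdot g(c_1,\beta).
\end{equation}
Both $P$ and $B$ are {\it algebraic}, meaning that they are the solution sets
in $L$ of equations with coefficients.

A {\it weight} on $S$ is an $L$-equivariant choice of a non trivial cyclic
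subgroup $Z_l\leq\Q_l$ for each balanced line $l$ of $S$. We call it
{\it closed} if the following hold at the soluble vertices.
\begin{quote}
(P) At a plane, the subgroup of $P\otimes\Q$ spanned by the $Z_l$ of its
neighbours in $S$ meets each such $\Q_l$ in exactly $Z_l$.

(B) At an unbalanced line, if $c,c_1,\ldots,c_r$ are neighbours in $S$ and
$c=\sum k_jc_j$ for integers with $\sum k_j=1$ then
$Z_c\supseteq\bigcap_jZ_{c_j}$.
\end{quote}
A closed weight stays closed when every $Z_l$ is multiplied by the same
positive integer. After doing so we can regard $Z_l$ as a subgroup of $L$.

\begin{prop} \label{nec}
(i) If $L$ is terminal, and is either equationally Noetherian or residually
finite, then $S_L$ satisfies (A).\\
(ii) If $L$ is equationally Noetherian then any $S$ satisfying (A) has a
closed weight.\\
(iii) If $L$ is terminal and residually finite then $S_L$ has a closed
weight.
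\end{prop}
\begin{proof}
(i) Let $E$ be the stabiliser of an unbalanced line of $S_L$ and let $a$ lie
on this line. We must first show that $E$ is soluble, which we already know
in the residually finite case. An equationally Noetherian group has the
descending chain condition on algebraic sets. On taking double centralisers,
it therefore has the ascending chain condition on centralisers. Thus the
chain $C_E(a^{k!})$ stabilises, at $C_E(b)$ say, where $b$ is a power of $a$.
This subgroup is the kernel of the action on $\Q_l$ and so is normal in $E$.
Hence the normal closure of $b$ in $E$ is abelian. It is not finitely
generated, and in the tree of the GBS group $E$ all its elements are
elliptic, because the line is unbalanced. So it fixes a unique end of this
tree. Then $E$ fixes this end too, which makes $E$ an extension of a locally
cyclic group by $\Z$.

Next suppose there is an edge of $S_L$ from $l$ to $l'$ with both lines
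unbalanced, having stabilisers $B$ and $B'$. Then $B\cap B'$ is algebraic.
It is an infinite cyclic group of translations in $B'$, so it is conjugate to
a proper subgroup of itself. This contradicts the descending chain condition.
It also contradicts residual finiteness, because algebraic subgroups would
then be separable, whereas a subgroup has the same image in every finite
quotient as any conjugate which it contains.

(ii) We can assume that $S$ has no isolated vertices. Let $\nu\in\up\Z$ be
represented by $(i!)$. As $\nu$ is divisible by every positive integer,
$y^\nu\in\up L$ is well defined for each $y\in\Q_l$. Choose elements
$x_1,\ldots,x_r$ on representatives of the orbits of balanced lines, each in
the group of a neighbouring soluble vertex, and put
\[H=\langle L,x_1^\nu,\ldots,x_r^\nu\rangle,\qquad
Z_l=\{y\in\Q_l:y^\nu\in H\}.\]
These subgroups $Z_l$ are non trivial and equivariant. They satisfy (P)
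because $\up P$ is abelian, and (B) because of (\ref{aff}). It remains to
show that they are cyclic. As $H$ lifts, for some $i$ there is a homomorphism
$\phi:H\to L$ which is the identity on $L$ and sends each $x_j^\nu$ to
$x_j^{i!}$. Take $y\in Z_l$, where $l$ is the line of $x_j$, and let $D$ be
the chosen group $P$ or $B$ containing $x_j$. Then $y^\nu$ satisfies the
equations defining $D$, so $\phi(y^\nu)\in D$. On taking powers we see that
this element represents $i!\,y\in\Q_l$. But the elements of $D$ on $l$,
together with the identity, form a cyclic group. Hence $Z_l$ is cyclic.

(iii) We can assume that $S_L$ has an edge, so that every vertex has at least
two neighbours. For a balanced line $l$, let $D_l$ be the intersection of the
groups $P$ or $B$ of all its neighbours. It is separable and, by Theorem
\ref{km} (i), it consists of elements on $l$. It is non trivial since the
stabiliser of $l$ has a normal subgroup in $l$ and finitely many orbits of
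neighbours. For each neighbour, with group $D$, let $R$ be the cyclic group
of elements of $D$ on $l$. Then $D_l$ has finite index in $R$. There are
finitely many orbits of edges, so one finite index normal subgroup $K$ of $L$
satisfies $K\cap R\leq D_l$ in all cases. Thus $Z_l=K\cap D_l$ is equal to
$K\cap R$ for every neighbour of $l$. Now (P) is clear and (B) follows from
(\ref{aff}).
\end{proof}

\section{Equationally Noetherian groups from closed weights}

We now prove that these conditions are sufficient. The idea is to enlarge all
edge groups using a single finitely generated group $M$ of exponents, in the
proportions given by the weight, and to check that no vertex group then
creates new exponents.

Given a finite set $\Sigma\subseteq\up\Z$ and an integer $k\geq1$, there is a
finitely generated subgroup $M\leq\up\Z$ with
\begin{equation} \label{em}
M\cap\Z=0\qquad\mbox{and}\qquad\Sigma\subseteq\Z+kM.
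\end{equation}
To see this, write each $\alpha\in\Sigma$ as $r+k\alpha'$ with $r\in\Z$. As
$\up\Z/\Z$ is torsion free, $\Z$ has a complement $M$ in the group generated
by $1$ and the $\alpha'$.

The unbalanced vertices will need a lemma. Fix $n$ with $|n|\geq2$ and let
$A$ be the subring $\up(\Z[1/n])$ of the field $\up\Q$. For $M\leq\up\Z$ let
$R_M\subseteq A$ be the ring generated by $\Z[1/n]$ and the $n^\mu$ for
$\mu\in M$. If $M\cap\Z=0$ then distinct elements of $M$ differ by an infinite
amount, so the $n^\mu$ are linearly independent over $\Q$. Thus $R_M$ is the
group ring $\Z[1/n][M]$ and $\Q R_M=\Q[M]$. We write $J_k$ for the ideal of
$\Q[M]$ generated by the elements $n^{k\mu}-1$.

\begin{lem} \label{trans}
Given $b_1,\ldots,b_s\in A$ there are a finite set $\Sigma$ and an integer
$k_0\geq1$ such that, whenever $k_0$ divides $k$ and $M$ satisfies
(\ref{em}), we have
\[\Q[M]\cap\sum_iR_Mb_i\ \subseteq\ R_M+J_k.\]
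\end{lem}
\begin{proof}
Choose a basis $u_0=1,u_1,\ldots,u_m$ for the span of $1,b_1,\ldots,b_s$ over
the field of fractions of $R_{\up\Z}$. Write $hb_i=\sum_jf_{ij}u_j$ with
$h\neq0$ and the $f_{ij}$ in $R_{\up\Z}$. Let $\Sigma$ be the set of
exponents occurring in these, so that (\ref{em}) puts them all in $R_{kM}$.
The content of $h$ as a Laurent polynomial over $\Z[1/n]$ is found by
collecting terms whose exponents agree modulo $\Z$, so it does not depend on
$M$. Take it to be a positive integer $d$ coprime to $n$, and let $k_0$ be the
order of $n$ modulo $d$.

The statement that $F\in\Q[M]$ is equal to $\sum r_ib_i$, for $r_i\in R_M$,
amounts to the equations
\[hF=\sum_ir_if_{i0},\qquad 0=\sum_ir_if_{ij}\quad(j\geq1).\]
Now $R_M$ is free over $R_{kM}$ on a set of monomials, and these equations
hold in each component separately. So we can assume that $r_i\in R_{kM}$ and
$F\in\Q[kM]$. Then $F\in A$, and $dF\in R_{kM}$ by Gauss's lemma. Let
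$\varepsilon(F)\in\Q$ be the sum of the coefficients of $F$. Each $n^{k\mu}$
is congruent to 1 modulo $dA$, so $d\varepsilon(F)\equiv dF\equiv0$ modulo
$dA$. Thus $\varepsilon(F)\in A\cap\Q=\Z[1/n]$, whilst
$F-\varepsilon(F)\in J_k$.
\end{proof}

\begin{thm} \label{suff}
If $L$ is terminal and $S_L$ satisfies (A) and has a closed weight then $L$
is equationally Noetherian.
\end{thm}
\begin{proof}
By (A) each vertex stabiliser is either $BS(1,n)$ or virtually $F\times\Z$,
so it is linear. Thus we can assume that $S=S_L$ has an edge.

For each balanced line $l$, with stabiliser $E$, choose (equivariantly) a
finite index normal subgroup $E_0=F\times N$ of $E$ with $F$ free and
$N\in l$. For each plane let $\Lambda$ be the span of the $Z_l$ of its
neighbours. There are finitely many neighbours and at least two, so $\Lambda$
is a lattice of rank two. On multiplying the weight by a suitable integer,
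each $Z_l$ lies in $N$ and in every edge group at $l$, and each $\Lambda$ lies
in $P$ and in the group $E_0$ of every neighbour. Note that $\Lambda$ is
normal in the stabiliser of its plane. To an edge group $C$ we now attach a
free abelian normal subgroup $C_0$ of finite index. This is $\Lambda$ if the
soluble end of the edge is a plane, and is $Z_l$ otherwise.

We apply Theorem \ref{ght} (i) to the action on $S$. A finitely generated
group of bounded elements is contained in the group generated by $L$ and
finitely many elements from each $\up V$, where $V$ runs through the
stabilisers of representatives of the vertex orbits. Call these the
{\it given elements}. We will find a finitely generated $M\leq\up\Z$, and
finitely generated groups $V\leq V^+\leq\up V$ containing the given elements,
such that for every edge group $C$ at the vertex
\begin{equation} \label{goal}
V^+\cap\up C=C\,(C_0\otimes M).
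\end{equation}
Here we are identifying $\up C_0$ with $C_0\otimes\up\Z$. The right hand side
is finitely generated and is the same at both ends of the edge, and each
$V^+$ lifts because $V$ is linear. So Lemma \ref{glue} will finish the proof.
Each vertex will ask that a certain finite set be included in $\Sigma$ and
that a certain integer divide $k$. These requests will not depend on $M$, so
we can then choose one $M$ for all vertices by (\ref{em}).

{\it A plane.} After multiplying by elements of $V$, the given elements lie in
$\up\Lambda$. Include in $\Sigma$ their coordinates in a basis of $\Lambda$.
Then $V^+=V(\Lambda\otimes M)$ contains them and satisfies (\ref{goal}).

{\it A balanced line $l$.} Let $z$ generate $Z_l$ and let
$\Lambda_1,\ldots,\Lambda_r$ be the lattices of representatives of the
$E_0$-orbits of neighbouring planes. By (P), $\Lambda_j$ has a basis $z,y_j$.
The images of the $y_j$ in $F$ are non trivial and no two of them have
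conjugate non trivial powers, since the planes are in different orbits.
Brooks' counting functions \cite{bro} therefore give homogeneous
quasimorphisms on $F$ taking any prescribed values on these images. Using the
projection to $N$ as well, we obtain homogeneous quasimorphisms
$q_0,\ldots,q_r:E_0\to\R$ which are dual to $z,y_1,\ldots,y_r$. They are
invariant under conjugation in $E_0$ and additive on abelian subgroups.
Moreover each induces a genuine homomorphism $\up E_0\to\up\R/O$, where $O$
is the group of bounded elements of $\up\R$.

We can assume that the given elements lie in $\up E_0$. Let $Y$ be the finite
set of their conjugates by coset representatives of $E_0$ in $E$, and include
in $\Sigma$ the integer parts of the numbers $q_j(y)$ for $y\in Y$. Let $E_1$
be generated by $E_0$, $Y$, $Z_l\otimes M$ and the groups $\Lambda\otimes M$
of all neighbouring planes. This is finitely generated and normalised by $E$.
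We put $V^+=EE_1$, so that $V^+\cap\up E_0=E_1$. By looking at the generators
we see that $q_j(E_1)\subseteq M+O$ for each $j$.

Now take $h\in V^+\cap\up C$. After multiplying by an element of $C$ and
conjugating in $E_0$, we have $h=z^\alpha y_j^\beta\in\up C_0$ for some
$\alpha,\beta\in\up\Z$ (or just $h=z^\alpha$ if $C_0=Z_l$). Then
$\alpha=q_0(h)$ and $\beta=q_j(h)$ lie in $(M+O)\cap\up\Z=M+\Z$, which gives
(\ref{goal}).

{\it An unbalanced line.} Here $V=B$. For each neighbour $c$ let $g(c,e_c)$
generate $Z_c$, with $e_c>0$. Only finitely many integers $e_c$ occur and we
ask that they all divide $k$. Each given element is the product of a
translation by some $b_i\in A$ and a map $g(0,\alpha_i)$. Include the
$\alpha_i$ in $\Sigma$ and also make the requests in Lemma \ref{trans}. Let
$V^+$ be generated by $B$, the translations by the $b_i$, and the maps
\[g(0,k\mu),\qquad g(c,e_c\mu)\]
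for $\mu\in M$ and $c$ a neighbour. It is finitely generated, as there are
finitely many $B$-orbits of neighbours, and it contains the given elements.

Let $C$ be the edge group at the neighbour $c$. An element of $V^+\cap\up C$
has the form $h=g(c,r+\beta)$ with $r\in\Z$ and $\beta\in M$. If
$\beta\in e_cM$ then $g(c,r)=hg(c,-\beta)$ is an element of $\up B$ with
rational coefficients, so it lies in $C$ and (\ref{goal}) follows. It is
therefore enough to show that $\beta\in fM$ for each prime power $f$ dividing
$e_c$.

This is clear if $f$ divides every $e_{c'}$. Otherwise let $\Theta\subseteq\Q$
be the set of integer affine combinations of the neighbours $c'$ with
$f\nmid e_{c'}$. Then $c\notin\Theta$ by (B), because $f$ does not divide the
least common multiple of these $e_{c'}$. The set $\Theta$ is invariant under
$B$, so $\Theta=c_1+\Theta_0$ where $\Theta_0$ is a $\Z[1/n]$-submodule of
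$\Q$ containing 1. Consider the $R_M$-modules
\[W=\Theta_0[M]+J_f\subseteq\Q[M],\qquad W^+=W+\sum_iR_Mb_i.\]
Lemma \ref{trans} tells us that $W^+\cap\Q[M]=W$.

Every generator of $V^+$ preserves the coset $c_1+W^+$. Indeed its multiplier
is a unit of $R_M$, so we need only check that it sends one point of the coset
into the coset. This is clear for $B$ and for the translations. If
$f\nmid e_{c'}$ then $g(c',e_{c'}\mu)$ fixes $c'\in\Theta$. Each remaining
generator fixes a rational point and has exponent in $fM$, so it moves $c_1$
by an element of $J_f$. Consequently
\[h(c_1)-c_1=(n^rn^\beta-1)(c_1-c)\in W^+\cap\Q[M]=W.\]
But $\Q[M]/W=(\Q/\Theta_0)[M/fM]$. If $\beta\notin fM$ then the coefficient of
the identity in the image of this element would be $c-c_1$, which is non zero
in $\Q/\Theta_0$. Thus $\beta\in fM$ as required.
\end{proof}

\section{The classification and its consequences}

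A 1-relator group with torsion is hyperbolic and is linear by \cite{wbig}, so
it is equationally Noetherian and has no tubular or Baumslag--Solitar
subgroups. Torsion is detected by the relator being a proper power. Hence in
the proofs below we can assume that $G$ is torsion free.

\begin{thm} \label{main}
A torsion free 1-relator group $G$ is equationally Noetherian if and only if,
for each terminal piece $L$, the tree $S_L$ satisfies (A) and has a closed
weight. There is an algorithm which decides from any 1-relator presentation
whether the group is equationally Noetherian.
\end{thm}
\begin{proof}
The conditions are necessary by Proposition \ref{nec}. If they hold then the
terminal pieces are equationally Noetherian by Theorem \ref{suff}. The same
then follows for the peripheral subgroups by Theorems \ref{km} (iii) and
\ref{comb}, and for $G$ by Theorem \ref{ght} (ii).

For the algorithm, compute the graphs of groups in Theorem \ref{km} (iv).
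Condition (A) can be read off from GBS presentations of the vertex groups. On
fixing a non zero vector in $\Q_l$ for each orbit of balanced lines, a weight
becomes a finite list of unknown positive rationals. At a plane, let
$w_1,\ldots,w_m\in P\otimes\Q$ generate the $Z_l$ of the neighbours, so that
each $w_i$ is a known vector multiplied by an unknown. Then (P) says that
\[\gcd_j\det(w_i,w_j)=\gcd_{j,j'}\det(w_j,w_{j'})\quad\mbox{for each }i.\]
At an unbalanced line the neighbours form finitely many cosets of $\Z[1/n]$ in
$\Q$. These cosets generate a finite group, so we can list their affine
dependencies. Thus (B) becomes finitely many statements of the form ``$e_c$
divides the least common multiple of $e_{c_1},\ldots,e_{c_r}$''.

All of these conditions can be checked one prime at a time. For a prime not
occurring in any of the known determinants or exponents, they are satisfied by
giving each unknown valuation zero. For each of the finitely many other primes
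they are equations and inequalities between maxima and minima of integer
affine functions of the valuations. The existence of a solution is then a
sentence of Presburger arithmetic and so can be decided.
\end{proof}

Combining this with Proposition \ref{nec} (i) and (iii) gives:

\begin{co} \label{rfen}
Every residually finite 1-relator group is equationally Noetherian.
\end{co}

When there are no unbalanced lines, the criterion can be stated without
reference to any splitting.

\begin{thm} \label{tub}
Let $G$ be a 1-relator group with no unbalanced Baumslag--Solitar subgroup.
Then $G$ is equationally Noetherian if and only if every tubular subgroup of
$G$ is residually finite.
\end{thm}
\begin{proof}
All lines in $G$ are balanced. Indeed if $ta^mt^{-1}=a^n$ with $a\neq1$ and
$|m|\neq|n|$ then $\langle a,t\rangle$ has cohomological dimension two, so it
is a GBS group by \cite{kro} and contains an unbalanced Baumslag--Solitar
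group. Thus (A) always holds and (B) is vacuous.

Suppose that $G$ is equationally Noetherian and $T\leq G$ is tubular. Apply
Proposition \ref{nec} (ii) to the subgraph of $I(T)$ given by the vertex and
edge stabilisers of its Bass--Serre tree, and scale the weight so that each
$Z_l$ lies in the edge groups on $l$. By (P) each vertex group $T_v$ has a
finite index subgroup $\Lambda_v$ which meets every incident edge group in its
$Z_l$. For each $m\geq1$ we obtain a homomorphism from $T$ onto the fundamental
group of a graph of the finite groups $T_v/m\Lambda_v$, which is virtually
free. A given reduced word stays reduced for suitable $m$, so $T$ is residually
finite. (This is the argument of \cite{hww}.)

Conversely suppose that the tubular subgroups of $G$ are residually finite, and
let $L$ be a terminal piece for which $S_L$ has an edge. We will build a
tubular subgroup that sees all of the conditions (P).

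Take a line $l$ of $S_L$ with stabiliser $E$, and let $N$ be the largest normal
subgroup of $E$ belonging to $l$. As $l$ has at least two neighbours, $E/N$ is
virtually a non abelian free group, and it has no non trivial finite normal
subgroup. The group $P$ of a neighbour centralises $N$ and so contains it, with
$P/N$ virtually cyclic.

We claim that any finite list of such groups $P_j/N$ can be replaced by
conjugates which generate their free product. On the boundary of $E/N$, non
trivial elements have nowhere dense fixed sets and $P_j/N$ acts properly
discontinuously away from two points. So there is a non empty open set $U_j$
disjoint from all its translates by non trivial elements of $P_j/N$. On
conjugating we can move the complement of $U_j$ into any given non empty open
set. We can thus make these complements pairwise disjoint, and the claim
follows by ping pong.

Now choose representatives for the $L$-orbits of planes and of lines in $S_L$.
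For each representative plane, with group $P$, and each of its finitely many
neighbours, choose $g\in L$ taking this neighbour to a representative line $l$.
By the claim we can arrange that, for each $l$, the groups $gPg^{-1}$ so
obtained generate their amalgam $A_l$ over $N$. Form the bipartite graph of
groups with vertex groups the $P$ and the $A_l$, and with one edge identifying
$P$ and $gPg^{-1}$ for each choice just made. Let $T$ be its fundamental group.
The elements $g$ define a homomorphism $T\to L$, injective on vertex groups,
and an equivariant map from the Bass--Serre tree of $T$ to $S_L$. This map is
locally injective at the planes by construction. It is also locally injective
at the lines, because distinct conjugates of the free factors of $A_l/N$ meet
trivially. Hence the map of trees is an embedding, with image $S$ say, and $T$
embeds in $L$.

The group $T$ can equally be described by the same graph with $N$ in place of
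$A_l$ and on every edge at $l$. On collapsing one edge at each $l$ we see that
$T$ is tubular. It is therefore residually finite, hence linear by \cite{wlin}
Theorem 1, and so $S$ has a $T$-equivariant closed weight by Proposition
\ref{nec} (ii). Each $L$-orbit of lines in $S_L$ meets $S$ in exactly one
$T$-orbit and all lines are balanced, so this extends to a weight on $S_L$. It
is closed because $S$ contains a plane from each $L$-orbit together with all
of its neighbours. Theorem \ref{main} now applies.
\end{proof}

\begin{co}
If a 1-relator group has a finitely generated subgroup which is not Hopfian
then it contains either an unbalanced Baumslag--Solitar group or a tubular
group which is not residually finite.
\end{co}

We end with two examples, one for each kind of soluble vertex.\\
\hfill\\
{\bf Example 1}: For non zero $p,q$ the tubular group
\[G_{p,q}=\langle a,b,s,t\,|\,[a,b],\ s^{-1}a^qs=a^pb,\
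t^{-1}a^qt=a^pb^{-1}\rangle\]
has index 2 in a 1-relator group $R_{p,q}$, as in \cite{gw} and \cite{but}.
There is one orbit of planes and one of lines, so a weight is a common rational
multiple of the vectors $(q,0)$, $(p,1)$ and $(p,-1)$. Their determinants are
$\pm q,\pm q$ and $\pm2p$, so (P) holds exactly when $q$ divides $2p$. This is
the condition for residual finiteness found in \cite{but}. It follows that
$R_{p,q}$ is equationally Noetherian if and only if $q$ divides $2p$.\\
\hfill\\
{\bf Example 2}: Let
\[G=\langle a,t,s\,|\,tat^{-1}=a^2,\ sts^{-1}=(t^2a)^2\rangle\]
and put $u=t^2a$. As $t=s^{-1}u^2s$ and $a=t^{-2}u$, this is a 1-relator group
on the generators $u,s$. We claim that it is equationally Noetherian, hence
Hopfian, but not residually finite.

The subgroup $B=\langle a,t\rangle$ acts by $a(x)=x+1$ and $t(x)=2x$. The
stabilisers in $B$ of the points $0$ and $-4/3$ are $\langle t\rangle$ and
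$\langle u\rangle$, and these points lie in different $B$-orbits. From the
Bass--Serre tree of the HNN extension we see that the line of $a$ has
stabiliser $B$. The line of $t$ has stabiliser $\langle h\rangle$, where
$h=s^{-1}us$, and so it is balanced. Thus $G$ is terminal, $S_G$ consists of
the translates of the edges from the line of $a$ to the lines of $t$ and $u$,
and (A) holds. Take the weight which is $\langle t\rangle$ on the line of $t$.
Then $e_c=1$ for $c\in\Z[1/2]$ and $e_c=4$ for $c\in\pm1/3+\Z[1/2]$. No point
of the second kind is an integer affine combination of points of the first
kind, so the weight is closed and Theorem \ref{suff} applies.

Now consider a finite quotient of $G$. Here $a$ has odd order and generates a
normal subgroup of $\langle a,t\rangle$, so the orders of $u$ and $t^2$ have
the same 2-part. As $t$ is conjugate to $u^2$, both $t$ and $u$ have odd order.
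Hence $h$ is a power of $h^2=t$, which gives $[hah^{-1},a]=1$. But in $G$ this
commutator is non trivial, because $h\notin B$ by Britton's lemma. Thus the
converse of Corollary \ref{rfen} is false.

\end{document}
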